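\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{C_c(\cA)}
\newcommand{\CKS}{C^*_{\mathrm{KS}}(\cA)}
\newcommand{\CrKS}{C^*_{r,\mathrm{KS}}(\cA)}
\newcommand{\Calt}{C^*_{r,\mathrm{alt}}(\cA)}
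\newcommand{\Cr}{C^*_r(\cA)}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Reduced $C^*$-algebras of Fell bundles over inverse semigroups]
{On the two reduced cross sectional $C^*$-algebras of a Fell bundle over an inverse semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46L05, 20M18}
\keywords{Fell bundles, inverse semigroups, regular representation, exactness, Reiter condition}
\begin{abstract}
B\'edos and Norling asked whether their reduced cross sectional $C^*$-algebra of a Fell bundle over an inverse semigroup agrees with Exel's. We show that it does in the $E^*$-unitary setting they considered, with no exactness assumption, and that it does not in general. We then characterize the inverse semigroups over which the two algebras always agree. We also extend their version of Wordingham's theorem to summable sections.
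\end{abstract}
\maketitle

\section{Introduction}

A Fell bundle $\cA=\{A_s\}_{s\in S}$ over an inverse semigroup $S$ has two kinds of regular representations. Those of the first kind were introduced by Exel \cite{exel11}, who induces pure states from the restriction of $\cA$ to the idempotents and so obtains the reduced cross sectional $C^*$-algebra $\Cr$. For saturated bundles, Buss, Exel and Meyer \cite{bem} described this algebra by a weak conditional expectation, and Buss and Mart\'inez \cite{bm} proved an absorption principle for it. For actions, an Huef and Tolich \cite{aht} recently described it by concrete covariant representations.

The second kind goes back to Khoshkam and Skandalis \cite{ks} in the case of actions, and was extended to Fell bundles by B\'edos and Norling \cite{bn}; see \cite{sek} for a groupoid model in the commutative case. These representations are easier to write down, but they ignore the inclusions $A_s\subset A_t$ for $s\le t$. B\'edos and Norling show that together they are injective on the algebra $\Cc$ of finitely supported sections, which is an analogue of Wordingham's theorem \cite{word}. They then impose the inclusions by passing to a quotient $\Calt$. Assuming that $S$ is $E^*$-unitary and that $A_0=\{0\}$ if $S$ has a zero, they construct a canonical surjection
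\[
\Psi':\Calt\to\Cr .
\]
They prove that $\Psi'$ is injective if, in addition, $S$ has an idempotent pure grading by a group, and either this group is exact or the associated Fell bundle over it has the approximation property \cite[Section 7]{bn}. Whether the two algebras agree in general is left open there, and we know of no later progress on this question.

The purpose of this paper is to settle it. We begin (Section \ref{sec:l1}) by extending the injectivity theorem of \cite{bn} from $\Cc$ to $\ell^1(\cA)$, so that it contains Wordingham's theorem. In Section \ref{sec:comp} we show that $\Psi'$ exists for every Fell bundle over every inverse semigroup. We also show that \emph{$\Psi'$ is always an isomorphism under the standing assumptions of \cite[Section 7]{bn}} (Theorem \ref{thm:unitary}): no grading, exactness or approximation property is needed. On the other hand, $\Psi'$ fails to be injective for an elementary action, on a commutative $C^*$-algebra, of an inverse semigroup with three idempotents (Example \ref{ex}).

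This raises the problem of finding the inverse semigroups over which $\Psi'$ is always an isomorphism. Our main result (Theorem \ref{thm:main}) says that \emph{they are exactly those satisfying a condition of Reiter type}, which we call property (R) and which involves $S$ alone. No assumption is made on $S$, and the theorem covers both conventions for the fibre over zero. After some preparation in Section \ref{sec:abs}, we prove sufficiency in Section \ref{sec:suff} and necessity in Section \ref{sec:nec}. Property (R) is modelled on the characterization of exact groups by property A (see \cite{ozawa} and \cite[Section 5.1]{bo}). The proof of necessity is in the spirit of the work of Sako \cite{sako} and of Roe and Willett \cite{rw}, who derive property A from operator theoretic hypotheses. In the last section we show that, when $S$ has finitely many idempotents, property (R) amounts to the exactness of certain maximal subgroups and the amenability of certain subgroups of these.

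\section{Preliminaries}\label{sec:prel}

\subsection{}
Let $S$ be an inverse semigroup, with semilattice of idempotents $E$ and natural partial order $\le$ (see \cite{lawson}). It is \emph{$E^*$-unitary} if only idempotents dominate a non-zero idempotent. For $e\in E$ we put
\[
S_e=\{s: s^*s=e\},\qquad S^e=\{s:ss^*=e\}.
\]
For $Q\subset S$ and $h\in E$ we put $Q(h)=\{t\in Q: t\ge h\}$. We often use that
\begin{equation}\label{eq:germ}
h\le zw^*\iff h\le zz^*,\ h\le ww^*\text{ and }hz=hw .
\end{equation}
Standard basis vectors of $\ell^2$-spaces are denoted by $\one_u$. The left regular representation of $S$ on $\ell^2(S)$ is given by $\lambda_s\one_u=\one_{su}$ if $uu^*\le s^*s$, and $\lambda_s\one_u=0$ otherwise. It leaves each $\ell^2(S_e)$ invariant, and $\lambda_s\one_u=\one_u$ if and only if $s\ge uu^*$.

\subsection{}
Fell bundles are understood in the sense of \cite{exel11,bn} and need not be saturated. We suppress the inclusion maps, so that $A_sA_t\subset A_{st}$, $A_s^*=A_{s^*}$, and $A_s\subset A_t$ for $s\le t$. Any family of closed subspaces of a $C^*$-algebra with these three properties is a Fell bundle. An approximate unit of $A_{ss^*}$ (resp.\ $A_{s^*s}$) is a left (resp.\ right) approximate unit for $A_s$.

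Let $\Cc$ be the $*$-algebra of finite sums $\sum a_s\delta_s$ with $a_s\in A_s$, and let $\CKS$ be its enveloping $C^*$-algebra. The elements $a\delta_s-a\delta_t$, where $s\le t$ and $a\in A_s$, span a $*$-ideal $\cN$ of $\Cc$. A \emph{representation of $\cA$} is a $*$-representation of $\Cc$ that vanishes on $\cN$. In such a representation we write $a\xi$ for the action of $a\delta_s$ on $\xi$.

For $e\in E$, let $X_e=\bigoplus_{u\in S_e}A_u\one_u$, a Hilbert $A_e$-module. Define $\Lambda_e(a\delta_s)(b\one_u)=ab\,\one_{su}$ if $uu^*\le s^*s$, and $0$ otherwise. Following \cite{bn}, $\CrKS$ is the completion of $\Cc$ in the norm $\|g\|_{r,\mathrm{KS}}=\sup_e\|\Lambda_e(g)\|$, and $\Calt$ is its quotient by the closure of $\cN$. We write $\|g\|_{\rm alt}$ for the norm of the image of $g$ in $\Calt$.

\subsection{}\label{sub:exel}
We recall Exel's construction from \cite{exel11}. Let $\cE$ be the restriction of $\cA$ to $E$ and put $A=C^*(\cE)$. Each $A_e$ embeds in $A$ as an ideal, these ideals span a dense subspace, and $A_e\cap A_f=A_{ef}$. Every representation of $\cA$ restricts to a representation of $A$.

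If $\varphi$ is a pure state of $A$, then $F_\varphi=\{e:\varphi(A_e)\neq0\}$ is a filter in $E$. For $a\in A_s$ one sets $\tilde\varphi(a\delta_s)=\lim_i\varphi(av_i)$ if $s\ge e$ for some $e\in F_\varphi$, where $(v_i)$ is an approximate unit of $A_e$. If there is no such $e$, one sets $\tilde\varphi(a\delta_s)=0$. This defines a positive functional on $\Cc$ vanishing on $\cN$ \cite[Proposition 7.4]{exel11}. Let $\Upsilon_\varphi$ be its GNS representation, acting on $H^\varphi$. Then $\Cr$ is the Hausdorff completion of $\Cc$ for $\|g\|_r=\sup_\varphi\|\Upsilon_\varphi(g)\|$.

Let $H_u\subset H^\varphi$ be the closure of the image of $A_u\delta_u$. These subspaces span a dense subspace of $H^\varphi$, and the formula for $\tilde\varphi$ gives the following facts.
\begin{itemize}
\item $H_u=0$ unless $u^*u\in F_\varphi$, and $H_{uf}=H_u$ for $f\in F_\varphi$.
\item $A_sH_u\subset H_{su}$ and $AH_u\subset H_u$.
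\item $H_u\perp H_v$ unless $v^*u\ge f$ for some $f\in F_\varphi$, in which case $uf=vf$.
\end{itemize}
For $e\in F_\varphi$, the localization of $(X_e,\Lambda_e)$ at the state $\varphi|_{A_e}$ is
\[
\cK_{e,\varphi}=\bigoplus_{u\in S_e}\one_u\otimes H_u,\qquad \Lambda(a\delta_s)=\lambda_s\otimes a .
\]
Every pure state of $A_e$ extends to a pure state of $A$. Hence the sum of these representations, over all pairs $(e,\varphi)$, is faithful on $\CrKS$. We regard $\cK_{e,\varphi}$ as an $A$-module through $b\mapsto1\otimes b$, and abbreviate $\lambda_f\otimes1$ to $\lambda_f$ for $f\in E$. For $b\in A_f$ and $c\in A_t$ we have
\begin{equation}\label{eq:defect}
\big((1-\lambda_f)\otimes b\big)\Lambda(c\delta_t)=\Lambda(bc\,\delta_t-bc\,\delta_{ft})\in\Lambda(\cN).
\end{equation}

\section{The left regular representation of $\ell^1(\cA)$}\label{sec:l1}

Let $\ell^1(\cA)$ be the Banach $*$-algebra of sums $\sum a_u\delta_u$ with $\sum\|a_u\|<\infty$. Each $\Lambda_e$ extends to it by continuity. The reduction to a semilattice in the next proof is that of \cite{word} and \cite[Section 4]{bn}.

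\begin{theorem}\label{thm:l1}
For every Fell bundle $\cA$, the canonical map $\ell^1(\cA)\to\CrKS$ is injective.
\end{theorem}

\begin{proof}
Let $g=\sum a_u\delta_u$ be in the kernel. Fix $t\in S$, and put $e=t^*t$ and $b=a_t^*a_t\in A_e$. For $r\ge t$, the $r$-th coordinate of $\Lambda_{r^*r}(g)(b\one_{r^*r})$ is $\sum_{u\ge r}a_ub$, so this sum is $0$. For $Y\subset E$ define the absolutely convergent sum
\[
\beta(Y)=\sum_{u\ge t,\ u^*u\in Y}a_ub\ \in A_t .
\]
Write $\up f=\{f'\in E:f'\ge f\}$, and let $f\ge e$. Each $u\ge t$ with $u^*u\ge f$ dominates exactly one $r\in S_f$, namely $r=uf$, and $r\ge t$. Hence $\beta(\up f)=0$.

A finite intersection $Y$ of such sets $\up f$ is closed under products, so it is the directed union of the sets $\up f'$ with $f'\in Y$. Thus $\beta(Y)=0$. By inclusion and exclusion, $\beta$ vanishes on finite unions of the sets $\up f$, and therefore on all unions. Since $\{e\}=\up e\setminus\bigcup_{f>e}\up f$, we get $a_ta_t^*a_t=\beta(\{e\})=0$. So $a_t=0$.
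\end{proof}

\section{Comparison of the two reduced $C^*$-algebras}\label{sec:comp}

\subsection{}
We first observe that finite pieces of $\Upsilon_\varphi$ are visible in the spaces $\cK_{e,\varphi}$.

\begin{lemma}\label{lem:local}
Let $\varphi$ be a pure state of $A$, and let $K,M\subset S$ be finite, with $z^*z\in F_\varphi$ for all $z\in M$. For all sufficiently small $e\in F_\varphi$ we have $Me\subset S_e$, the space $\sum_{z\in M}H_z$ is the orthogonal sum of the spaces $H_u$ with $u\in Me$, and
\[
\langle a\xi,\xi\rangle=\sum_{u,v\in Me,\ \lambda_s\one_u=\one_v}\langle a\xi_u,\xi_v\rangle
\]
for $s\in K$, $a\in A_s$ and $\xi=\sum_{u\in Me}\xi_u$ with $\xi_u\in H_u$.
\end{lemma}

\begin{proof}
Take $e\in F_\varphi$ below each element of $M^*M\cup M^*KM$ that dominates a member of $F_\varphi$. Let $u=ze$ and $v=z'e$ with $z,z'\in M$. If $H_u\not\perp H_v$, then $z'^*z\ge e$, so $u=v$. If $A_sH_u\not\perp H_v$, then $z'^*sz\ge e$, so $su=v$. As $u,v\in S_e$, this forces $\lambda_s\one_u=\one_v$.
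\end{proof}

\begin{proposition}\label{prop:surj}
For every Fell bundle $\cA$, the identity map of $\Cc$ induces a surjective $*$-homomorphism $\Psi':\Calt\to\Cr$.
\end{proposition}

\begin{proof}
Let $g\in\Cc$ and apply Lemma \ref{lem:local} with $K$ the support of $g^*g$. It gives $\|\Upsilon_\varphi(g)\xi\|=\|\Lambda(g)\xi'\|$, where $\xi'=\sum\one_u\otimes\xi_u\in\cK_{e,\varphi}$ has the same norm as $\xi$. Hence $\|g\|_r\le\|g\|_{r,\mathrm{KS}}$. Moreover, each $\Upsilon_\varphi$ vanishes on $\cN$.
\end{proof}

\subsection{}
The next theorem answers the question of B\'edos and Norling under their assumptions.

\begin{theorem}\label{thm:unitary}
Assume that every element of $S$ dominating an idempotent $f$ with $A_f\ne\{0\}$ is idempotent. Then $\Psi'$ is an isomorphism. In particular, this holds when $S$ is $E^*$-unitary and $A_0=\{0\}$ if $S$ has a zero.
\end{theorem}

\begin{proof}
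Fix a pair $(e,\varphi)$, and let $u,v\in S_e$ with $H_u\not\perp H_v$. Then $uf=vf$ for some $f\in F_\varphi$. As $H_{uf}=H_u\ne0$, we have $A_{uf}\neq\{0\}$, and so $A_{ufu^*}\ne\{0\}$. Since $uv^*\ge ufu^*$, the element $uv^*$ is idempotent. Thus $u=(uv^*)v\le v$, and $u^*u=v^*v$ gives $u=v$. It follows that $V(\one_u\otimes\xi)=\xi$ defines an isometric $A$-module map $V:\cK_{e,\varphi}\to H^\varphi$.

For $a\in A_s$ we have $V\Lambda(a\delta_s)=aV\lambda_{s^*s}$. Hence, for $g=\sum_{s\in K}a_s\delta_s$ with $K$ finite and $\xi\in\cK_{e,\varphi}$,
\[
\|\Lambda(g)\xi\|\le\|g\|_r\|\xi\|+\sum_{s\in K}\big\langle\big((1-\lambda_{s^*s})\otimes a_s^*a_s\big)\xi,\xi\big\rangle^{1/2}.
\]
Take $\xi=\Lambda(k)\eta$ with $k\in\Cc$. By \eqref{eq:defect}, the $s$-th inner product equals $\langle\Lambda(n_s)\eta,\eta\rangle$ for some $n_s\in\cN$ which does not depend on $e$, $\varphi$ or $\eta$. So for every $\eps>0$,
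\[
k^*g^*gk\le(1+\eps)\|g\|_r^2\,k^*k+(1+\eps^{-1})|K|\sum_{s\in K}n_s\quad\text{in }\CrKS .
\]
Passing to the quotient and letting $\eps\to0$ gives $\|gk\|_{\rm alt}\le\|g\|_r\|k\|_{\rm alt}$. With $k=g^*$ we obtain $\|g\|_{\rm alt}\le\|g\|_r$.
\end{proof}

\begin{example}\label{ex}
Let $\mathbb F_2$ be the free group on $x,y$, with identity $\iota$, and let $S=\mathbb F_2\sqcup\{1,-1,0\}$. Let $\chi:S\to\{1,-1,0\}$ be the identity on $\{1,-1,0\}$, and let it restrict on $\mathbb F_2$ to the character with $\chi(x)=\chi(y)=-1$. Extend the product of $\mathbb F_2$ by setting $st=\chi(s)\chi(t)$ when $s$ or $t$ is outside $\mathbb F_2$. Then $S$ is an inverse semigroup with idempotents $0<1<\iota$.

Let $A_s$ be the algebra $c$ of convergent sequences if $s\in\mathbb F_2$, and let $A_s=c_0$ otherwise, with pointwise operations. This is the Fell bundle of an action of $S$ on $A=c$ by identity maps. Put
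\[
g=4\delta_\iota-\delta_x-\delta_{x^{-1}}-\delta_y-\delta_{y^{-1}}.
\]
If $\varphi$ is evaluation at $n\in\mathbb N$, then $\Upsilon_\varphi(a\delta_s)=a(n)$, so $\Upsilon_\varphi(g)=0$. Evaluation at $\infty$ yields the regular representation of $\mathbb F_2$. Hence $\|g\|_r=4+2\sqrt3<8$, by Kesten's computation \cite{kesten}.

For $\varphi$ the evaluation at $n$, the vector $\one_1-\one_{-1}$ in $\cK_{1,\varphi}=\ell^2(\{1,-1\})$ gives the character $a\delta_s\mapsto a(n)\chi(s)$ of $\CrKS$. Letting $n\to\infty$, we get the character $a\delta_s\mapsto a(\infty)\chi(s)$. It vanishes on $\cN$, because $s<t$ implies $A_s=c_0$, and it maps $g$ to $8$. So $\|g\|_{\rm alt}=8$, and $\Psi'$ is not injective. Adjoining a new zero with fibre $\{0\}$ changes nothing, so the convention $A_0=\{0\}$ does not help.
\end{example}

\section{Support projections and absorption}\label{sec:abs}

For saturated bundles over inverse monoids, the material of this section is essentially contained in \cite{bem,bm}. We give proofs because we need it for all bundles.

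\subsection{}
For $e\in E$ let $p_e\in A^{**}$ be the unit of $A_e^{**}$, and for $t\in S$ put
\[
p_t=\bigvee\{p_e:e\in E,\ e\le t\}.
\]
These projections are central, and $p_{et}=p_{te}=p_ep_t$ for $e\in E$. We extend representations of $A$ normally to $A^{**}$. A bounded $A$-module map then intertwines the actions of $A^{**}$.

In any representation of $\cA$ we have, for $a\in A_s$ and $t\in S$,
\begin{equation}\label{eq:cov}
a=ap_{s^*s}=p_{ss^*}a,\qquad ap_t=p_{sts^*}a,\qquad p_ta=ap_{s^*ts}.
\end{equation}
Indeed, $aA_e\subset A_{se}$ gives $ap_e=p_{ses^*}ap_e$. The same fact for $a^*$ and $ses^*$ gives $p_{ses^*}a=p_{ses^*}ap_e$. So $ap_e=p_{ses^*}a$, and the rest follows by taking suprema. Note also that $ap_s=p_sa$ lies in the image of $A^{**}$, since $aA_e\subset A_e$ for $e\le s$.

For a finite set $Q\subset S$ and $h\in E$, put
\[
q^Q_h=p_h\prod_{t\in Q\setminus Q(h)}(1-p_t).
\]
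For $t\in Q$, the product $p_tq^Q_h$ equals $q_h^Q$ if $t\ge h$, and $0$ otherwise. In particular, $q_h^Qq_{h'}^Q=0$ unless $Q(h)=Q(h')$.

\begin{lemma}\label{lem:partition}
There are mutually orthogonal projections $\bar q_h\le q_h^Q$, $h\in E$, which have sum $1$ and lie in the von Neumann algebra generated by the $p_e$.
\end{lemma}

\begin{proof}
It suffices to show that $\bigvee_hq_h^Q=1$, as one can then well-order $E$ and make the projections disjoint. Let $p\neq0$ be a central projection. Choose $h$ with $pp_h\ne0$ and with $Q(h)$ maximal. If $pp_hp_t\ne0$ for some $t\in Q\setminus Q(h)$, then $pp_{he}\ne0$ for some idempotent $e\le t$. But $Q(he)\supsetneq Q(h)$, a contradiction. Hence $pq_h^Q=pp_h\ne0$.
\end{proof}

\subsection{}
Let $\cA$ be represented on a Hilbert space $H$. On the algebraic tensor product $\C[S]\odot H$, define
\[
\langle z\otimes\xi,\,w\otimes\eta\rangle=\langle p_{zw^*}\xi,\eta\rangle,\qquad
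a\delta_s\,(z\otimes\xi)=sz\otimes a\xi .
\]

\begin{lemma}\label{lem:abs}
This form is positive, and we obtain a representation of $\cA$ on the Hausdorff completion $\widetilde H$ in which each $g\in\Cc$ has norm at most $\|g\|_r$. Moreover, $z\otimes\xi=hz\otimes\xi$ for $h\in E$ and $\xi\in p_hH$, and each map $\xi\mapsto z\otimes\xi$ is an $A$-module map.
\end{lemma}

\begin{proof}
Let $M\subset S$ be finite and apply Lemma \ref{lem:partition} with $Q=MM^*$. By \eqref{eq:germ},
\[
\Big\|\sum_{z\in M}z\otimes\xi_z\Big\|^2=\sum_{h\in E}\sum_{w\in S^h}\Big\|\sum_{z\in M,\ hz=w}\bar q_h\xi_z\Big\|^2\ge0 .
\]
By \eqref{eq:cov}, $a^*\delta_{s^*}$ is adjoint to $a\delta_s$ for this form. The operators are bounded because each $A_{s^*s}$ is a $C^*$-algebra. We have $\|z\otimes\xi-hz\otimes\xi\|^2=\langle p_{zz^*}(1-p_h)\xi,\xi\rangle$. This gives the last two assertions, and shows that $\cN$ acts as zero.

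To prove the norm estimate, let $v=z\otimes\xi$, where we may assume $\xi=p_{zz^*}\xi$. Then $\langle a\delta_sv,v\rangle=\langle ap_s\xi,\xi\rangle$. We claim that $\langle xv,v\rangle\ge0$ whenever $x=\sum_{s\in Q}x_s\delta_s\in\Cc$ satisfies $\Upsilon_\varphi(x)\geq0$ for all $\varphi$. Lemma \ref{lem:partition}, applied to this $Q$, gives
\[
\langle xv,v\rangle=\sum_{h}\Big\langle\sum_{s\in Q(h)}x_s\bar q_h\xi,\ \bar q_h\xi\Big\rangle .
\]
Fix $h$. Let $J$ be the ideal of $A_h$ generated by the $A_e$ such that $e\le h$ and $e\le t$ for some $t\in Q\setminus Q(h)$. For $b\in A_h$, put $y=\sum_{s\in Q(h)}b^*x_sb\in A_h$. If $\varphi$ is pure, $h\in F_\varphi$ and $\varphi(J)=0$, then no element of $Q\setminus Q(h)$ dominates a member of $F_\varphi$. So
\[
\varphi(y)=\tilde\varphi\big((b\delta_h)^*x\,(b\delta_h)\big)\ge0 .
\]
Thus $y$ is positive in $A_h/J$. As $J\bar q_h=0$, we get $y\bar q_h\ge0$. Letting $b$ run through an approximate unit of $A_h$ proves the claim.

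Taking $x=\|g\|_r^2k^*k-k^*g^*gk$, we get $\|gkv\|\le\|g\|_r\|kv\|$ for $g,k\in\Cc$. Hence the kernel of $\CKS\to\Cr$ annihilates every $kv$, and therefore $v$. The vectors $v$ are total in $\widetilde H$.
\end{proof}

\section{A condition of Reiter type}\label{sec:suff}

\subsection{}
For $s\in S$ and $\mu\in\ell^1(S)$, let $s\mu$ be the image of $\mu$ under the map $z\mapsto sz$. For $e\in E$, put
\[
\Omega_e=\{(u,h)\in S_e\times E: uu^*\le h\}.
\]
For $x=(u,h)\in\Omega_e$ and $s\in S$, we define $sx=(su,shs^*)\in\Omega_e$ when $h\le s^*s$.

Let $f\le e$ be idempotents and let $L\subset S$ be finite. An \emph{$(f,e,L)$-system} consists of a map $\zeta$ from $\Omega_e$ to a Hilbert space and a map $\mu:\Omega_e\to\ell^1(S)_+$ such that
\begin{itemize}
\item[(R1)] $\|\zeta(x)\|^2+\|\mu(x)\|_1=1$ for all $x$;
\item[(R2)] $\zeta(u,h)\perp\zeta(v,h)$ whenever $u\ne v$ and $uf=vf$;
\item[(R3)] $\mu(u,h)$ is supported in $\{z\in L:zz^*\ge h\}$;
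\item[(R4)] $\zeta(u,h)=\zeta(u,h')$ and $\mu(u,h)=\mu(u,h')$ whenever $L(h)=L(h')$.
\end{itemize}
The system is \emph{$(K,\eps)$-invariant} if
\[
\|\zeta(sx)-\zeta(x)\|^2+\|\mu(sx)-s\mu(x)\|_1\le\eps
\]
whenever $s\in K$ and $sx$ is defined.

Let $Z$ be an ideal of $S$, possibly empty. We say that $S$ has \emph{property (R) modulo $Z$} if for every finite $K\subset S$ and every $\eps>0$ there is a finite $L\subset S$ such that a $(K,\eps)$-invariant $(f,e,L)$-system exists for all idempotents $f\le e$ with $f\notin Z$.

Informally, at each point there is a choice. Either an almost constant vector $\zeta$ separates the fibres of the map $S_e\to S_f$, $u\mapsto uf$, or there is a Reiter function $\mu$. If $S$ is $E^*$-unitary and $Z=S\setminus S^\times$, where $S^\times$ is the set of non-zero elements, then these maps are injective. In that case one can take $\zeta$ constant and $\mu=0$.

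\begin{theorem}\label{thm:main}
Let $S$ be an inverse semigroup and let $Z$ be an ideal of $S$, possibly empty. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Psi':\Calt\to\Cr$ is an isomorphism for every Fell bundle $\cA$ over $S$ such that $A_s=\{0\}$ for all $s\in Z$;
\item[(ii)] $S$ has property {\rm(R)} modulo $Z$.
\end{itemize}
\end{theorem}

The rest of this section proves that (ii) implies (i). Assume (ii), and let $\cA$ be as in (i). Fix $g=\sum_{s\in K}a_s\delta_s\in\Cc$ and $\eps>0$, and let $L$ be given by property (R). We shall show that
\begin{equation}\label{eq:goal}
\|g\|_{\rm alt}\le\|g\|_r+\sqrt{10\eps}\,\sum_{s\in K}\|a_s\| .
\end{equation}

\subsection{}
Fix a pair $(e,\varphi)$. No element of $F_\varphi$ lies in $Z$. So we may choose a $(K,\eps)$-invariant $(f,e,L)$-system for each $f\in F_\varphi$ with $f\le e$. Take their limit along an ultrafilter as $f$ decreases in $F_\varphi$, with $\zeta$ taking values in the ultraproduct of the Hilbert spaces. We get a $(K,\eps)$-invariant pair $(\zeta,\mu)$ satisfying (R1), (R3) and (R4), and such that
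\begin{equation}\label{eq:orth}
\zeta(u,h)\perp\zeta(v,h)\quad\text{if $u\ne v$ and $uf=vf$ for some $f\in F_\varphi$.}
\end{equation}
Put $\hat\zeta=\zeta/\|\zeta\|$, with $\hat\zeta=0$ where $\zeta=0$. Put $\bar\mu(u,h)=h\mu(u,h)$, which is supported in $hL\cap S^h$. For $h\in E$ and $w\in S^h$, define operators on $\cK_{e,\varphi}$ by
\begin{align*}
T_h(\one_u\otimes\xi)&=\xi\otimes\zeta(u,h)\otimes\hat\zeta(u,h),\\
T_{h,w}(\one_u\otimes\xi)&=\bar\mu(u,h)(w)^{1/2}\,\xi\otimes\one_{w^*u}
\end{align*}
if $uu^*\le h$, and by $0$ otherwise. They are $A$-module maps into multiples of $H^\varphi$. We let $\cA$ act on these multiples through the first tensor factor.

\begin{lemma}\label{lem:T}
We have $T_h^*T_h+\sum_{w\in S^h}T_{h,w}^*T_{h,w}=\lambda_h$. If $s\in K$, $a\in A_s$, $h\le s^*s$, $h_s=shs^*$ and $\eta=\lambda_h\eta$, then
\[
\|T_{h_s}\Lambda(a\delta_s)\eta-aT_h\eta\|^2+\sum_{w\in S^h}\|T_{h_s,sw}\Lambda(a\delta_s)\eta-aT_{h,w}\eta\|^2\le10\eps\|a\|^2\|\eta\|^2 .
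\]
\end{lemma}

\begin{proof}
The map $T_h$ sends distinct summands $\one_u\otimes H_u$ to orthogonal subspaces, by \eqref{eq:orth} and \ref{sub:exel}. So does $T_{h,w}$, because $u\mapsto w^*u$ is injective on $\{u:uu^*\le h\}$. The first assertion now follows from (R1).

Write $\eta=\sum\one_u\otimes\eta_u$ and $x_u=(u,h)$. Then $T_{h_s}\Lambda(a\delta_s)\eta-aT_h\eta$ equals
\[
\sum_ua\eta_u\otimes\big(\zeta(sx_u)-\zeta(x_u)\big)\otimes\hat\zeta(sx_u)
+\sum_ua\eta_u\otimes\zeta(x_u)\otimes\big(\hat\zeta(sx_u)-\hat\zeta(x_u)\big).
\]
Let $u\neq v$. If $a\eta_u\not\perp a\eta_v$, then $suf=svf$, and hence $uf=vf$, for some $f\in F_\varphi$. So by \eqref{eq:orth}, each of the two sums has orthogonal terms. Since
\[
\|\zeta(x_u)\|\,\|\hat\zeta(sx_u)-\hat\zeta(x_u)\|\le2\|\zeta(sx_u)-\zeta(x_u)\|,
\]
the total has norm at most $3\sqrt\eps\,\|a\|\|\eta\|$.

Next, $w\mapsto sw$ is a bijection $S^h\to S^{h_s}$, and $(sw)^*su=w^*u$. So the sum over $w$ equals
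\[
\sum_u\|a\eta_u\|^2\sum_{w\in S^h}\big|\bar\mu(sx_u)(sw)^{1/2}-\bar\mu(x_u)(w)^{1/2}\big|^2 .
\]
The inner sum is at most $\|\bar\mu(sx_u)-s\bar\mu(x_u)\|_1$. As $sh=h_ss$, this equals $\|h_s(\mu(sx_u)-s\mu(x_u))\|_1\le\eps$.
\end{proof}

\subsection{}
Let $\cK$ be the direct sum of all the $\cK_{e,\varphi}$, each repeated infinitely often. Taking direct sums gives operators $T_h:\cK\to\cR$ and $T_{h,w}:\cK\to\cR'$, where $\cR$ and $\cR'$ are sums of copies of the spaces $H^\varphi$.

Let $\omega$ be a state of $\CrKS$ that vanishes on $\cN$. It is a weak$^*$ limit of vector states of $\cK$. So it is the vector state of a unit vector $\xi$ in some ultrapower $\cK^{\cU}$. All our operators act on the ultrapowers. Lemma \ref{lem:T} remains valid there, as its sums involve only the finitely many $w$ in $hL\cup s^*h_sL$.

Let $\cK_0$ be the closure of $\Lambda(\Cc)\xi$. On $\cK_0$, $\Lambda$ is a representation of $\cA$. By \eqref{eq:defect}, $1\otimes b$ and $\Lambda(b\delta_f)$ agree on $\cK_0$ for $b\in A_f$. Thus $\cK_0$ is a non-degenerate $A$-submodule of $\cK^\cU$, and $\lambda_h\eta=\eta$ for all $\eta\in p_h\cK_0$.

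Put $Q=L\cup LL^*$. For $\eta\in q_h^Q\cK_0$, define
\[
V_h\eta=T_h\eta\ \oplus\sum_{w\in S^h}w\otimes T_{h,w}\eta\ \in\ \cR^\cU\oplus\widetilde{\cR'^{\,\cU}},
\]
with the notation of Lemma \ref{lem:abs}. If $w=hz$ and $w'=hz'$ are distinct elements of $S^h$, with $z,z'\in L$, then $zz'^*\not\ge h$ by \eqref{eq:germ}. So $p_{ww'^*}q_h^Q=0$, and the terms of the sum are orthogonal. By Lemma \ref{lem:T}, $V_h$ is an isometric $A$-module map.

These maps agree on overlaps. Indeed, let $0\ne\eta\in q^Q_hq^Q_{h'}\cK_0$. Then $Q(h)=Q(h')$ and $\eta=\lambda_h\lambda_{h'}\eta$, so $T_h\eta=T_{h'}\eta$ by (R4). By \eqref{eq:germ}, the sets $\{z\in L:zz^*\ge h\}$ and $\{z\in L:zz^*\ge h'\}$ coincide, and the maps $z\mapsto hz$ and $z\mapsto h'z$ have the same fibres on this set. For $z$ in it we therefore have $T_{h,hz}\eta=T_{h',h'z}\eta$. Calling this vector $\eta'$, we have $hz\otimes\eta'=z\otimes\eta'=h'z\otimes\eta'$ by Lemma \ref{lem:abs}. So $V_h\eta=V_{h'}\eta$.

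It follows that $V=\sum_hV_h\bar q_h$ is an isometric $A$-module map on $\cK_0$ which extends every $V_h$.

\begin{lemma}\label{lem:D}
For $s\in K$ and $a\in A_s$, the operator $D=V\Lambda(a\delta_s)-aV$ on $\cK_0$ has norm at most $\sqrt{10\eps}\,\|a\|$.
\end{lemma}

\begin{proof}
By \eqref{eq:cov} we have $Dp_f=p_{sfs^*}D$ for $f\in E$, so $D^*D$ commutes with all $p_f$. Put
\[
Q_1=Q\cup(L\cup sL)(L\cup sL)^*,\qquad Q_2=Q\cup\{s^*s\}\cup s^*Q_1s .
\]
By Lemma \ref{lem:partition}, it suffices to estimate $D\eta$ for $\eta\in q_h^{Q_2}\cK_0$. If $h\not\le s^*s$, then $D\eta=Dp_{s^*s}\eta=0$.

Suppose $h\le s^*s$. If $t\not\ge h_s$, then $s^*ts\not\ge h$. So by \eqref{eq:cov}, in any representation of $\cA$, the element $a$ maps the range of $q_h^{Q_2}$ into the range of $q_{h_s}^{Q_1}$. Hence
\[
D\eta=\big(T_{h_s}\Lambda(a\delta_s)\eta-aT_h\eta\big)\oplus\sum_{w\in S^h}sw\otimes\big(T_{h_s,sw}\Lambda(a\delta_s)\eta-aT_{h,w}\eta\big),
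\]
and the vectors in parentheses lie in the range of $q_{h_s}^{Q_1}$. The non-zero terms of the sum have $sw\in h_s(L\cup sL)$, so they are orthogonal, as above. Now apply Lemma \ref{lem:T}.
\end{proof}

By Lemma \ref{lem:abs}, $g$ has norm at most $\|g\|_r$ on $\cR^\cU\oplus\widetilde{\cR'^{\,\cU}}$. So Lemma \ref{lem:D} bounds $\omega(g^*g)^{1/2}=\|V\Lambda(g)\xi\|$ by the right-hand side of \eqref{eq:goal}. Taking the supremum over $\omega$ proves \eqref{eq:goal}, and letting $\eps\to0$ proves (i).

\section{Necessity of the condition}\label{sec:nec}

Assume that property (R) modulo $Z$ fails for some $K$ and $\eps$. We may take $K=K^*$. We shall construct a Fell bundle, in general not saturated, for which $\Psi'$ is not injective.

Let $\Sigma$ be the countable inverse subsemigroup generated by $K$. Choose finite sets $K\subset L_1\subset L_2\subset\cdots$ with union $\Sigma$, each closed under $z\mapsto zz^*$. For each $n$ there are idempotents $f_n\le e_n$, with $f_n\notin Z$, for which no $(f_n,e_n,L_n)$-system is $(K,\eps)$-invariant.

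\subsection{}\label{sub:finite}
In this subsection $n$ is fixed and is dropped from the notation. A \emph{vertex} is a pair $x=(u,L(h))$ with $(u,h)\in\Omega_e$. We write
\[
u(x)=u,\quad c(x)=L(h),\quad y(x)=uf,\quad L_x=\{z\in L:zz^*\in c(x)\}.
\]
A \emph{block} is a maximal set of vertices on which $y$ and $c$ are constant. An \emph{edge} is a triple $\gamma=(s,\gamma^-,\gamma^+)$, where $\gamma^-=(u,L(h))$ and $\gamma^+=(su,L(shs^*))$ for some $s\in K$ and $(u,h)\in\Omega_e$ with $h\le s^*s$. We call $s$ the \emph{label} of $\gamma$.

A \emph{vertex system} is a pair $(\zeta,\mu)$ of maps on the vertices such that (R1) holds, $\zeta$ is an orthogonal family on each block, and each $\mu(x)\ge0$ is supported in $L_x$. Its \emph{defect} at an edge $\gamma$ with label $s$ is
\[
d_\gamma=\|\zeta(\gamma^+)-\zeta(\gamma^-)\|^2+\|\mu(\gamma^+)-s\mu(\gamma^-)\|_1 .
\]
A vertex system gives an $(f,e,L)$-system, so none has $d_\gamma\le\eps$ for all $\gamma$. By an ultralimit argument, there is a finite set $\Gamma$ of edges such that none has $d_\gamma\le\eps$ for all $\gamma\in\Gamma$.

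Given two vertex systems and $t\in[0,1]$, the pair
\[
\big(\sqrt t\,\zeta_1\oplus\sqrt{1-t}\,\zeta_2,\ t\mu_1+(1-t)\mu_2\big)
\]
is a vertex system whose defects are at most the corresponding convex combinations. So the vectors in $\mathbb R^\Gamma$ that dominate some $(d_\gamma)_{\gamma\in\Gamma}$ form a convex set. Separating it from $(-\infty,\eps)^\Gamma$, we get a probability measure $\nu$ on $\Gamma$ such that
\begin{equation}\label{eq:nu}
\sum_\gamma\nu(\gamma)d_\gamma\ge\eps\quad\text{for every vertex system.}
\end{equation}
Discard the edges with $\nu(\gamma)=0$. Put
\[
m(x)=\tfrac12\nu\{\gamma:\gamma^-=x\}+\tfrac12\nu\{\gamma:\gamma^+=x\},\qquad W=\{x:m(x)>0\}.
\]
Then $m$ is a probability measure on the finite set $W$. For $s\in K$ define an operator on $\ell^2(W)$ by
\[
b_s=\sum_{\gamma\text{ with label }s}\frac{\nu(\gamma)}{\sqrt{m(\gamma^+)m(\gamma^-)}}\,E_{\gamma^+,\gamma^-},
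\]
where the $E_{x',x}$ are the matrix units. The Cauchy--Schwarz inequality gives $\|b_s\|\le2$. Let $\cD$ be the algebra of block diagonal operators on $\ell^2(W)$, and let $\sigma$ be the state $\sigma(k)=\sum_xm(x)k_{x,x}$ of $\cD$.

Let $\cH=\ell^2(\mathbb N)$. On $\cM=(\C\oplus\ell^2(S))\otimes\cH$ put $\rho_s=(1\oplus\lambda_s)\otimes1$. Call a vector $\eta=\sum_x\eta(x)\otimes\one_x$ in $\cM\otimes\ell^2(W)$ \emph{admissible} if each $\eta(x)$ lies in $\cM_x=(\C\oplus\ell^2(L_x))\otimes\cH$. For any $\eta\in\cM\otimes\ell^2(W)$, put
\[
\beta(\eta)=\re\sum_{s\in K}\langle(\rho_s\otimes b_s)\eta,\eta\rangle
=\re\sum_\gamma\nu(\gamma)\frac{\langle\rho_s\eta(\gamma^-),\eta(\gamma^+)\rangle}{\sqrt{m(\gamma^-)m(\gamma^+)}},
\]
where $s$ in the last sum is the label of $\gamma$. The inequality $ab\le(a^2+b^2)/2$ gives $|\beta(\eta)|\le\|\eta\|^2$.

Finally, choose an integer $N\ge2$ and $\theta\in(0,1)$ such that
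\begin{equation}\label{eq:theta}
2^{2-N}+15N^2\theta^{1/4}<\eps .
\end{equation}
These constants do not depend on $n$.

\begin{lemma}\label{lem:cert}
There is a self-adjoint $k\in\cD$ with $\|k\|\le2$ and $\sigma(k)=0$ such that
\[
\beta(\eta)+\langle(1\otimes k)\eta,\eta\rangle\le(1-\theta)\|\eta\|^2\quad\text{for all admissible }\eta .
\]
\end{lemma}

\begin{proof}
For an admissible unit vector $\eta$, let $\sigma_\eta$ be the state $k\mapsto\langle(1\otimes k)\eta,\eta\rangle$ of $\cD$. We claim that
\begin{equation}\label{eq:claim}
\beta(\eta)-\|\sigma_\eta-\sigma\|\le1-\theta .
\end{equation}
This suffices. Indeed, the pairs $(\beta(\eta),\sigma_\eta)$ form a bounded convex set in a finite-dimensional space, because $\cH\oplus\cH\cong\cH$. So the minimax theorem gives a self-adjoint contraction $k_0\in\cD$ with $\beta(\eta)+\sigma_\eta(k_0)-\sigma(k_0)\le1-\theta$ for all such $\eta$. Then $k=k_0-\sigma(k_0)1$ is as required.

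Suppose that \eqref{eq:claim} fails. Then $\beta(\eta)>1-\theta$ and $\|\sigma_\eta-\sigma\|<\theta$. We shall build a vertex system contradicting \eqref{eq:nu}.

Let $B$ be the intersection of a block with $W$. The space $\cM_x$ is the same for all $x\in B$, and is infinite-dimensional. So the operator $\ell^2(B)\to\cM_x$, $\one_x\mapsto\eta(x)$, can be written as $U_BG_B^{1/2}$, where $U_B$ is an isometry and $G_B$ is the Gram matrix. Writing $m_B$ for the diagonal matrix with entries $m(x)$, we have $\sum_B\|G_B-m_B\|_1=\|\sigma_\eta-\sigma\|$, where $\|\cdot\|_1$ is the trace norm.

Put $U(x)=U_B\one_x$ and $\eta'(x)=m(x)^{1/2}U(x)$. The Powers--St{\o}rmer inequality $\|a^{1/2}-b^{1/2}\|_2^2\le\|a-b\|_1$ for positive matrices \cite{ps} gives $\|\eta-\eta'\|^2\le\theta$. Hence $\beta(\eta')\ge1-3\sqrt\theta$. Setting $\Delta_\gamma=\|U(\gamma^+)-\rho_sU(\gamma^-)\|\le2$, we get $\sum\nu(\gamma)\Delta_\gamma^2\le2-2\beta(\eta')\le6\sqrt\theta$, and so
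\begin{equation}\label{eq:Delta}
\sum_\gamma\nu(\gamma)\Delta_\gamma\le3\theta^{1/4}.
\end{equation}

Write $U(x)=v(x)\oplus w(x)$, with $v(x)\in\cH$ and $w(x)\in\ell^2(L_x,\cH)$, and put $t(x)=\|w(x)\|^2$. The vectors $U(x)$, $x\in B$, are orthonormal. So for $x\in B$, Bessel's inequality applied to $0\oplus w(x)$ gives
\[
\sum_{x'\in B\setminus\{x\}}|\langle v(x),v(x')\rangle|^2=\sum_{x'\in B\setminus\{x\}}|\langle w(x),w(x')\rangle|^2\le t(x)-t(x)^2\le\tfrac14 .
\]
Therefore $\sum_{x'\in B\setminus\{x\}}|\langle v(x),v(x')\rangle|^N\le2^{-N}$. Consider the Hermitian matrix indexed by $B$ with diagonal entries $2^{-N}$ and off-diagonal entries $-\langle v(x),v(x')\rangle^N$. It is diagonally dominant, so it is the Gram matrix of some vectors $v'(x)$.

Put $P(t)=\sum_{j=0}^{N-1}(1-t)^j$ and $\kappa=(1+2^{-N})^{-1}$. For $w\in\ell^2(S,\cH)$, let $|w|^2$ denote the function $z\mapsto\|w(z)\|^2$. For $x\in W$, define
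\[
\zeta(x)=\kappa^{1/2}\big(v(x)^{\otimes N}\oplus v'(x)\big),\qquad \mu(x)=\kappa P(t(x))\,|w(x)|^2 .
\]
Outside $W$, let $\mu=0$ and let $\zeta$ consist of new orthonormal vectors. Since $(1-t)^N+tP(t)=1$, this is a vertex system.

Fix $\gamma\in\Gamma$ with label $s$. Write $\Delta=\Delta_\gamma$, and use superscripts $\pm$ for values at $\gamma^\pm$. As $\|v^+-v^-\|\le\Delta$, we have $|t^+-t^-|\le2\Delta$ and
\[
\|\zeta^+-\zeta^-\|^2\le N^2\Delta^2+2^{2-N}\le2N^2\Delta+2^{2-N}.
\]
Moreover, $\big\||w^+|^2-|\lambda_sw^-|^2\big\|_1\le2\Delta$ and
\[
\big\|s|w^-|^2-|\lambda_sw^-|^2\big\|_1=1-\|\rho_sU^-\|^2\le2\Delta .
\]
On $[0,1]$ we have $0\le P\le N$ and $|P'|\le N^2/2$. So $\|\mu^+-s\mu^-\|_1\le4N\Delta+N^2\Delta\le3N^2\Delta$. Thus $d_\gamma\le2^{2-N}+5N^2\Delta_\gamma$. By \eqref{eq:theta} and \eqref{eq:Delta}, this contradicts \eqref{eq:nu}.
\end{proof}

\subsection{}
We now restore the index $n$ and assemble these data into a Fell bundle. For $s\in S$, let $B_{n,s}$ be the span of the matrix units $E_{x',x}$ on $\ell^2(W_n)$ such that $\lambda_s\one_{y(x)}=\one_{y(x')}$. Then $\{B_{n,s}\}_{s\in S}$ is a Fell bundle. It vanishes on $Z$, because $y(x)^*y(x)=f_n\notin Z$.

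For $h\in E\cap\Sigma$, let $r_{n,h}\in B_{n,h}$ be the projection onto the span of the $\one_x$ with $h\in c(x)$. For fixed $h$ and $h'$ we have $r_{n,h}r_{n,h'}=r_{n,hh'}$ when $n$ is large.

For $t\in\Sigma$, let $C_t$ be the space of bounded sequences $a=(a_n)$, with $a_n\in B_{n,t}$, such that for each $h\in E\cap\Sigma$ the relations
\[
a_n=a_nr_{n,t^*t},\qquad a_nr_{n,h}=r_{n,tht^*}\,a_n
\]
hold for all large $n$. They imply $a_n=r_{n,tt^*}a_n$ for large $n$. Direct computation gives $C_tC_{t'}\subset C_{tt'}$, $C_t^*=C_{t^*}$, and $C_t\subset C_{t'}$ for $t\le t'$. For $s\in S$, let $I_s$ be the space of sequences $a_n\in B_{n,s}$ with $\|a_n\|\to0$, and put
\[
A_s=\overline{I_s+\sum_{t\in\Sigma,\ t\le s}C_t}\ \subset\ \prod_n\mathcal B\big(\ell^2(W_n)\big).
\]
Then $\cA=\{A_s\}$ is a Fell bundle over $S$ vanishing on $Z$, and $A_t=\overline{C_t}$ for $t\in\Sigma$.

For $s\in K$, the sequence $b_s=(b_{n,s})$ lies in $C_s$. This follows from the definition of an edge, since for $h\le s^*s$ and $h'\in E$ we have $h'\ge h$ if and only if $sh's^*\ge shs^*$.

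Let $h_1,\dots,h_l$ be the idempotents $s^*s$, $s\in K$. Every $x\in W_n$ is an end of an edge and $K=K^*$, so $c(x)$ contains some $h_j$. Hence the operator $k_n$ of Lemma \ref{lem:cert} is the sum of the operators
\[
k_n^{(j)}=k_n\,r_{n,h_j}\prod_{i<j}(1-r_{n,h_i}),\qquad j=1,\dots,l .
\]
As $k_n$ is block diagonal, $k^{(j)}=(k_n^{(j)})$ lies in $C_{h_j}$. Define a self-adjoint element of $\Cc$ by
\[
g=\re\sum_{s\in K}b_s\delta_s+\sum_{j=1}^lk^{(j)}\delta_{h_j}.
\]

\begin{lemma}\label{lem:lower}
There is a positive functional $\omega$ of norm at most $1$ on $\Calt$ such that $\omega(g)=1$.
\end{lemma}

\begin{proof}
Represent $\CKS$ on $\ell^2(S)\otimes\ell^2(W_n)$ by $a\delta_s\mapsto\lambda_s\otimes a_n$. Let $\omega_n$ be the vector functional of the unit vector
\[
\xi_n=\sum_{x\in W_n}m_n(x)^{1/2}\,\one_{u(x)}\otimes\one_x .
\]
Fix $x$ and put $h=u(x)u(x)^*$. As $y(x)y(x)^*\le h$, there is $b\in I_h$ with $b_n\one_x=\one_x$. The vector functional of $\one_{u(x)}\otimes\one_x$ sends $a\delta_s$ to $\langle a_n\one_x,\one_x\rangle$ if $s\ge h$, and to $0$ otherwise. So it is the composition of the $A_h$-valued coefficient of $\Lambda_h$ at $b\one_h\in X_h$ with a vector state of $A_h$. Hence the kernel of $\CKS\to\CrKS$ annihilates each $\one_{u(x)}\otimes\one_x$, and therefore $\xi_n$. Thus $\omega_n$ is a positive contractive functional on $\CrKS$.

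Distinct vertices in a block have distinct $u(x)$. It follows that
\[
\omega_n(g)=\sum_\gamma\nu_n(\gamma)+\sigma_n(k_n)=1 .
\]
Let $\omega$ be a weak$^*$ cluster point of $(\omega_n)$. It remains to see that $\omega_n(a\delta_s-a\delta_{s'})\to0$ for $s\le s'$ and $a\in A_s$. This is clear for $a\in I_s$. If $a\in C_t$ with $t\le s$, then $a_n=a_nr_{n,t^*t}$ for large $n$. When $t^*t\in c(x)$ we have $\lambda_s\one_{u(x)}=\one_{tu(x)}=\lambda_{s'}\one_{u(x)}$. So $\omega_n(a\delta_s-a\delta_{s'})=0$ for large $n$. The general case follows by linearity and continuity.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\Upsilon_\varphi(g)\le1-\theta$ for every pure state $\varphi$ of $A$.
\end{lemma}

\begin{proof}
Suppose first that $\varphi(I_h)\ne0$ for some $h\in E$. The ideal $I_h$ of $A$ is a $c_0$-sum of matrix algebras. So there are $n$, $y\in S$ and a unit vector $\eta_0$ supported in $\{x\in W_n:y(x)=y\}$ such that $\varphi(a)=\langle a_n\eta_0,\eta_0\rangle$ on $I_h$, and hence on $A$. Then $F_\varphi=\{f\in E:f\ge yy^*\}$. For all $s\in S$ we get $\tilde\varphi(a\delta_s)=\langle a_n\eta_0,\eta_0\rangle$, both sides being $0$ unless $s\ge yy^*$. So $\Upsilon_\varphi$ is contained in the representation $a\delta_s\mapsto a_n$. The assertion follows from Lemma \ref{lem:cert}, applied to vectors in $(\C\oplus0)\otimes\cH\otimes\ell^2(W_n)$.

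Suppose now that $\varphi$ vanishes on every $I_h$. Then the spaces $H_z$ with $z\in\Sigma$ span a dense subspace of $H^\varphi$, and each element of $F_\varphi$ dominates an element of $F_\varphi\cap\Sigma$. It therefore suffices to consider vectors $\xi=\sum_{u\in M}\xi_u$ as in Lemma \ref{lem:local}, where $e\in F_\varphi\cap\Sigma$, the set $M\subset S_e\cap\Sigma$ is finite, and $\xi_u$ is the class of $a_u\delta_u$ for some $a_u\in C_u$. The spaces $H_u$, $u\in M$, are orthogonal and $A$-invariant. So $\|\xi\|^2=\varphi(Y)$ and $\langle\Upsilon_\varphi(g)\xi,\xi\rangle=\varphi(Y')$, where $Y,Y'\in A_e$ are given by
\[
Y=\sum_ua_u^*a_u,\qquad
Y'=\re\sum_{s\in K}\ \sum_{\lambda_s\one_u=\one_v}a_v^*b_sa_u+\sum_{u,j}a_u^*k^{(j)}a_u ,
\]
with $u$ and $v$ ranging over $M$.

For large $n$ we have $M\subset L_n$ and $a_{u,n}=r_{n,uu^*}a_{u,n}$ for all $u\in M$. Then $\sum_u(0\oplus\one_u)\otimes\one_1\otimes a_{u,n}\eta_0$ is admissible for every $\eta_0\in\ell^2(W_n)$. So Lemma \ref{lem:cert} gives $Y_n'\le(1-\theta)Y_n$. Thus the negative part of $(1-\theta)Y-Y'$ lies in $I_e$, and $\varphi(Y')\le(1-\theta)\varphi(Y)$.
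\end{proof}

By Lemma \ref{lem:lower}, the positive part of $g$ has norm at least $1$ in $\Calt$. By Lemma \ref{lem:upper}, its image in $\Cr$ has norm at most $1-\theta$. So $\Psi'$ is not injective, and the proof of Theorem \ref{thm:main} is complete.

\section{Inverse semigroups with finitely many idempotents}\label{sec:finite}

For idempotents $f\le h$, let $G_h=S_h\cap S^h$ be the maximal subgroup at $h$. Its subgroup $G_h(f)=\{s\in G_h:s\ge f\}$ grows as $f$ decreases.

We use the following facts about a discrete group $G$ (see \cite[Sections 5.1 and 9.4]{bo}). It is exact if and only if for every finite $K\subset G$ and $\eps>0$ there is a map $m:G\to\Prob(G)$ such that all $m(g)$ are supported in one finite set and $\|m(sg)-sm(g)\|_1\le\eps$ for $s\in K$ and $g\in G$. Subgroups of exact groups are exact. If $G$ is exact and $N$ is an amenable normal subgroup, then $G/N$ is exact, because $C^*_r(G/N)$ is a quotient of $C^*_r(G)$ and exactness passes to quotients by Kirchberg's theorem.

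\begin{corollary}\label{cor:finite}
Assume that $E$ is finite, and let $Z$ be an ideal of $S$, possibly empty. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Psi'$ is an isomorphism for every Fell bundle over $S$ vanishing on $Z$;
\item[(ii)] whenever $f\le e\le h$ are idempotents with $f\notin Z$ and $G_h(e)\ne G_h(f)$, the group $G_h$ is exact and the group $G_h(e)$ is amenable.
\end{itemize}
\end{corollary}

\begin{proof}
We show that (ii) is equivalent to property (R) modulo $Z$.

Assume property (R), let $f\le e\le h$ be as in (ii), and put $G=G_h$. The points $x_g=(ge,h)\in\Omega_e$, $g\in G$, satisfy $sx_g=x_{sg}$ for $s\in G$. For each $g$, the set $G(gfg^*)\setminus G(geg^*)$ is non-empty. As $E$ is finite, there are only finitely many such sets. Let $K\subset G$ be any finite set meeting them all, let $0<\eps<1$, and take a $(K,\eps)$-invariant $(f,e,L)$-system.

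For each $g$ there is $s\in K$ with $sge\ne ge$ and $sgf=gf$. So $\zeta(sx_g)\perp\zeta(x_g)$, whence $\|\zeta(x_g)\|^2\le\eps$ and $\|\mu(x_g)\|_1\ge1-\eps$. The measure $h\mu(x_g)$ is supported in $hL\cap S^h$. The group $G$ acts freely on $S^h$ by left multiplication, so there is an equivariant map $S^h\to G$. Pushing $h\mu(x_g)$ forward and normalizing, we get measures $m(g)\in\Prob(G)$, supported in one finite set, such that
\[
\|m(sg)-sm(g)\|_1\le2\eps/(1-\eps)\qquad(s\in K,\ g\in G).
\]
So $G$ is exact. For $s\in G(e)$ we have $x_s=x_h$, so $m(h)$ is almost invariant under $K\cap G(e)$. As $G(e)$ acts freely on $G$, Reiter's condition shows that it is amenable.

Conversely, assume (ii), and fix $K$, $\eps$ and $f\le e$ with $f\notin Z$. We shall take $L\supset E$, which makes (R4) vacuous. So we may treat each orbit of $S$ in $\Omega_e$ separately, using orthogonal Hilbert spaces for different orbits.

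Consider the orbit of $(u,h)$, and put $e'=uu^*$, $f'=ufu^*$ and $N=G_h(e')$. Then $f'\le e'\le h$ and $f'\notin Z$. The map $v\mapsto(vu,vv^*)$ identifies $S_h/N$ with the orbit. Two elements $v,v'\in S_h$ satisfy $vv^*=v'v'^*$ and $vuf=v'uf$ exactly when $v'\in vG_h(f')$. So if $G_h(f')=N$, we may take $\zeta$ constant and $\mu=0$ on this orbit.

Otherwise $G_h$ is exact and $N$ is amenable, and we take $\zeta=0$. Let $G'=\{g\in G_h:ge'g^*=e'\}$. It has finite index in $G_h$ and contains $N$ as a normal subgroup. As $E$ is finite, $S_h$ is a finite disjoint union of sets $v_iG'$. Whenever $s\in K$ and $v_iv_i^*\le s^*s$, write $sv_i=v_jc$ with $c\in G'$. Let $K'$ be the finite set of elements $c$ that occur.

Since $G'/N$ is exact, there is a map $m_0:G'/N\to\Prob(G'/N)$, with all $m_0(q)$ supported in a finite set $L'$, such that $\|m_0(cq)-cm_0(q)\|_1\le\eps/2$ for $c\in K'$. Choose a section $\tau:G'/N\to G'$. Since $N$ is amenable, there is a finitely supported $\nu\in\Prob(N)$ which is moved by at most $\eps/2$ by each element $\tau(cq')^{-1}c\,\tau(q')$ with $c\in K'$ and $q'\in L'$. Then
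\[
m(q)=\sum_{q'\in L'}m_0(q)(q')\,\tau(q')\nu\ \in\Prob(G')
\]
satisfies $\|m(cq)-cm(q)\|_1\le\eps$ for $c\in K'$. Setting $\mu(v_igN)=v_i\,m(gN)$ for $g\in G'$ gives a $(K,\eps)$-invariant system on the orbit. These choices depend only on the pair $(e',h)$. So one finite set $L$ contains all the supports, for all orbits and all $f\le e$.
\end{proof}

\begin{remark}
Let $S=G\sqcup\{0\}$ be a group with a zero adjoined, so that $S$ is $E^*$-unitary. By Corollary \ref{cor:finite} with $Z=\emptyset$, the map $\Psi'$ is an isomorphism for all Fell bundles over $S$ if and only if $G$ is exact. Non-exact groups exist (see, for instance, \cite{osajda}). So the assumption $A_0=\{0\}$ in Theorem \ref{thm:unitary} cannot be dropped. By Example \ref{ex}, $E^*$-unitarity cannot be dropped either. In that example all maximal subgroups are exact, and what fails is the amenability of $G_\iota(1)=\ker(\chi|_{\mathbb F_2})$.
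\end{remark}

\end{document}
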